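# Continuity of the Homogeneous Contact of a Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the homogeneous contact of the three-dimensional, spin-balanced, zero-range Fermi gas is continuous in temperature, including at the superfluid transition $T_c$. This holds at unitarity and at every other scattering length. Experiments and simulations find a rapid change near $T_c$ but cannot resolve whether it contains a jump, and several t-matrix theories predict one. We find that coexisting phases must share their contact, density and entropy, so the gas has no first-order transition at any $T>0$. The derivation combines a Lee–Yang theorem with the spectral function of fast atoms. It uses no expansion in the coupling and assumes no universality class. It rests on two standard rules of many-body theory, which we state explicitly.

---

Fermions with resonant interactions offer no small parameter, so exact statements about them are scarce. The most useful ones involve Tan's contact $C$, which links the number of close pairs to the thermodynamics and to the tails of the momentum distribution and the rf spectrum [1,2]. These relations hold at every temperature, but they do not say how $C$ itself behaves when the gas becomes superfluid.

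Sagi *et al.* first measured the homogeneous contact of the unitary gas and reported a sharp drop on cooling near $T/T_F=0.16$ [3]. Later experiments found instead a rapid rise of about 15% [4,5], as do lattice simulations with up to 114 atoms [6]. Bold diagrammatic Monte Carlo covers only the normal phase [7]. At finite resolution or particle number, a steep change cannot be distinguished from a jump. The self-consistent t-matrix and pair-fluctuation theories give a first-order transition, which is generally believed to be spurious [8,9]. Chen *et al.* showed that $C$ is continuous *if* the transition is [10]. Rayudu *et al.* recently proved a Lee–Yang theorem for the attractive Hubbard model, which excludes transitions in a nonzero pairing field [11]. Here we derive the continuity of $C$ for the zero-range gas at zero field.

We set $\hbar=m=k_B=1$ and write $v=1/a$, $\xi_k=k^2/2-\mu$ and $\int_k=\int d^3k/(2\pi)^3$. The gas is the continuum limit of

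$$H-\mu N=\sum_{\mathbf k\sigma}\xi_k c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}-g\int d^3x\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow,\qquad \frac1g=\int_k\frac1{k^2}-\frac v{4\pi},\tag{1}$$

which is stable for all particle numbers [12]. With the pair field $\phi=g\psi_\downarrow\psi_\uparrow$, the pair amplitude is $\Delta=\langle\phi\rangle$ and the contact density is $\mathcal C=\langle\phi^\dagger\phi\rangle$. The pressure $P(\mu,T,v)$ is convex, and its derivatives are $n$, $s$ and $\mathcal C/4\pi$. By a *phase* we mean a translation-invariant, ergodic equilibrium state. We label the phases at given $(\mu,T,v)$ by $\alpha$ and allow any number of them, even a continuum.

We probe the phases by adding a pairing field and a one-body self-energy to the imaginary-time action:

$$\delta S=-j\int d\tau\sum_{\mathbf k}U_k\,(c_{-\mathbf k\downarrow}c_{\mathbf k\uparrow}+\bar c_{\mathbf k\uparrow}\bar c_{-\mathbf k\downarrow})+w\sum_{\mathbf k\sigma m}\kappa(k,i\omega_m)\,\bar c_{\mathbf k\sigma m}c_{\mathbf k\sigma m}.\tag{2}$$

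Here $U_k\ge0$, the $\omega_m$ are Matsubara frequencies, and $\kappa(k,-i\omega_m)=\kappa(k,i\omega_m)^*$. These terms measure

$$F_U=\int_kU_k\langle c_{-\mathbf k\downarrow}c_{\mathbf k\uparrow}\rangle,\qquad \ell_\kappa=\sum_\sigma\int_kT\sum_m\kappa(k,i\omega_m)\,G_\sigma(\mathbf k,i\omega_m),$$

where $G_\sigma$ is the Green's function. For $U_k=g$, $F_U$ equals $\Delta$. A weak perturbation selects the phase whose pressure it raises most. For real $j>0$ and real $w$, this *selection rule* reads

$$p(j,w)\equiv\lim_{\epsilon\downarrow0}\frac{P(\epsilon j,\epsilon w)-P(0,0)}{\epsilon}=\max_\alpha\left[2j|F_U^\alpha|-w\,\ell^\alpha_\kappa\right].\tag{3}$$

The partition function has no zeros when $U_k\,\mathrm{Re}\,j>|\kappa\,\mathrm{Im}\,w|$, so $p$ is analytic there (Supplement, Secs. I and II).

Our main result is the following. **For every $T>0$, $\mu$ and $a$, all phases have the same $|\Delta|$, $\mathcal C$, $n$ and $s$. The pressure is therefore continuously differentiable, and $C/Nk_F$ is a continuous function of $T/T_F$ and $1/k_Fa$.**

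Analyticity alone does not give this. An isotropic ferromagnet obeys a Lee–Yang theorem [13], with the transverse and longitudinal fields playing the roles of $j$ and $\mu$. Its magnetization still jumps, because a continuum of phases interpolates between the two sides. To exclude such behavior we use the zero range of the interaction, in two steps.

First, a fast atom found in the gas comes from a close pair, and the energy left behind on removing it records the momentum of that pair. The spectral function $A(\mathbf k,\omega)$ at large $k$ thus contains the pair momentum distribution, whose weight at zero momentum is $|\Delta|^2$. A suitable sequence of kernels $\kappa$ then turns Eq. (3) into

$$q(j)=\sup_\alpha\left[2j|\Delta_\alpha|-|\Delta_\alpha|^2\right].\tag{4}$$

This function is linear in $j$ once $j$ exceeds every $|\Delta_\alpha|$. Since it is analytic, it is linear for all $j>0$, which requires all $|\Delta_\alpha|$ to be equal (Sec. IV).

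Second, we confine both terms of Eq. (2) to a shell of large momentum $K$. There $F_U$ is fixed by $\Delta$ up to $O(K^{-2})$, while the contact enters $\ell_\kappa$ at order $K^{-1}$ and the density at order $K^0$. A difference in $\mathcal C$ or $n$ between phases would produce a kink in $w$ that the pairing field is too weak to round. Analyticity forbids such a kink (Sec. V).

The result has three direct consequences.

1. The discontinuities of the t-matrix theories [8,9] are artifacts of the approximations. Neither the drop reported in Ref. [3] nor the rise seen in Refs. [4,5] can be a jump in $C$.
2. In the local density approximation, the contact of a shrinking central region of a trap converges to the homogeneous contact uniformly in a temperature window containing $T_c$. This justifies the method of Ref. [3] at the transition itself.
3. Derivatives of convex functions converge locally uniformly when the limit is differentiable [14]. Any sequence of finite lattices whose pressure converges near unitarity therefore gives the correct contact, uniformly through $T_c$.

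Finally, we specify the status of the derivation. It uses the selection rule, including for frequency-dependent $\kappa$, and the factorization of correlations at large momentum, the principle behind Tan's relations. We justify both at the usual level of many-body theory in Secs. II and III and do not prove them with mathematical rigor. Given these rules, the remaining steps are exact. The result gives no numerical value of $C$ and no bound on its slope.

In summary, the balanced zero-range Fermi gas has no latent heat, no phase separation and no jump in its contact anywhere in the BCS–BEC crossover. How steeply $C$ rises at $T_c$ remains a quantitative question for experiment and simulation.

---

# Supplementary material

## I. ZEROS OF THE PARTITION FUNCTION

We extend the zero-freeness of Ref. [11] to frequency-dependent kernels, using a contraction argument of the Asano and Lieb–Sokal type [13,15].

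**Lemma 1.** On a finite space-time grid, $Z\ne0$ in each of these cases:

- (a) $U_k=g$, $\mathrm{Re}\,j>0$, $w$ is real, and $\kappa$ is arbitrary.
- (b) $|\kappa(k,i\omega_m)|\le U_k$ and $\mathrm{Re}\,j>|\mathrm{Im}\,w|$.

*Proof.* Shift the time label of $\bar\psi$ by one step, so that normal-ordered products carry a single grid index $x$. Then

$$Z=\int d\bar\psi\,d\psi\,\exp\Big[-\sum_\sigma\bar\psi_\sigma Q\psi_\sigma+\psi_\downarrow B\psi_\uparrow+\bar\psi_\uparrow B'\bar\psi_\downarrow+\gamma\sum_x(\bar\psi_\uparrow\bar\psi_\downarrow\psi_\downarrow\psi_\uparrow)_x\Big].$$

Here $\gamma>0$, $B=B'=jU$ and $Q=Q_0+w\kappa$, with grid factors absorbed. The matrices $Q_0$ and $\kappa$ are real. Treating $B$ and $B'$ as independent gives

$$Z=\prod_x\Big(1+\gamma\frac{\partial^2}{\partial B_{xx}\,\partial B'_{xx}}\Big)\det M,\qquad M=\begin{pmatrix}B&-Q^T\\ Q&B'\end{pmatrix}.\tag{S1}$$

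Call $M$ admissible if its Hermitian part is positive definite. An admissible $M$ is invertible. It stays admissible when numbers with nonnegative real part are added to its diagonal.

We show that each factor in Eq. (S1) preserves the property of being nonzero on all admissible $M$. Let $f$ be the function obtained after some of the factors have acted. Add $y$ to $B_{xx}$ and $y'$ to $B'_{xx}$ at the next grid point. Since $f$ is affine in each diagonal entry,

$$f=f_0+f_1y+f_2y'+f_3yy',$$

and this is nonzero for $\mathrm{Re}\,y,\mathrm{Re}\,y'\ge0$. The next factor produces $f_0+\gamma f_3$.

Suppose that $f_0+\gamma f_3=0$. Then $f_3\neq0$, because $f_0\ne0$, and we can write $f/f_3=yy'-\gamma+uy+u'y'$. There are two cases.

- If $uu'\ne0$, choose $y^2=-\gamma u'/u$ with $\mathrm{Re}\,y\ge0$, and $y'=\gamma/y$.
- If $u=0$, choose a real $y>|u'|$ and $y'=\gamma/(y+u')$. The case $u'=0$ is symmetric.

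In both cases $f=0$ with $\mathrm{Re}\,y,\mathrm{Re}\,y'\ge0$, a contradiction. Hence $Z\ne0$ for every admissible $M$.

The real matrix $Q_0$ cancels from the Hermitian part of $M$, whose eigenvalues are $U_k\,\mathrm{Re}\,j\pm|\kappa\,\mathrm{Im}\,w|$. This proves (a). For (b), add a positive constant to $B$ and $B'$ and send it to zero. By Hurwitz's theorem the limit is either zero-free or identically zero, and it is nonzero at $j=w=0$. ∎

A Zeeman field $h$ would not cancel, and the proof would then require $U_k\,\mathrm{Re}\,j>|h|$. This is consistent with the first-order transition observed in the polarized gas [16].

## II. THE PRESSURE NEAR COEXISTENCE

In a phase $\alpha$, the volume average of each bilinear in Eq. (2) has a sharp value. With couplings $(\epsilon j,\epsilon w)$, this phase contributes the weight

$$\exp\left\{\frac VT\left[P+\epsilon\,(2j\,\mathrm{Re}\,F_U^\alpha-w\,\ell_\kappa^\alpha)+o(\epsilon)\right]\right\}$$

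to $Z$. The continuum and thermodynamic limits are taken before $\epsilon\to0$, with $U$ and $\kappa$ fixed. For real couplings the largest weight dominates. Gauge symmetry lets us choose $F_U^\alpha\ge0$, which gives Eq. (3).

For complex couplings, $\ell_\kappa^\alpha$ is still real, and bounding the modulus of each weight gives

$$\mathrm{Re}\,\frac{P(\epsilon j,\epsilon w)-P(0,0)}\epsilon\le\max_\alpha\left[2|F_U^\alpha|\,\mathrm{Re}\,j-\ell^\alpha_\kappa\,\mathrm{Re}\,w\right]+o(1),\tag{S2}$$

locally uniformly in $j$ and $w$. Equations (3) and (S2) are our first input.

For static perturbations of a lattice model, Eq. (3) is the standard theorem on tangents to the pressure [17], and Eq. (S2) follows from $|\mathrm{Tr}\,e^{X+iY}|\le\mathrm{Tr}\,e^X$ for Hermitian $X,Y$. For frequency-dependent $\kappa$ we rely on the weight argument above, which is the usual description of phase coexistence [18]. A real $w$ introduces no sign problem at $j=0$, since the auxiliary-field weight remains the square of a real determinant.

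We repeatedly use the following form of Vitali's theorem.

**Lemma 2.** Let a sequence of functions be analytic on a domain, with real parts locally uniformly bounded above. If it converges to finite values on a real interval in the domain, it converges to an analytic function on the whole domain.

This follows by applying the theorems of Vitali and Hurwitz to the exponentials of the functions.

By Lemma 1, $\ln Z$ is analytic. Lemma 2 and Eq. (S2) carry this through the limits. Therefore:

- In case (a), $p(j,1)$ is analytic for $\mathrm{Re}\,j>0$.
- In case (b), $p(1,w)$ is analytic for $|\mathrm{Im}\,w|<1$.

In both cases $\mathrm{Re}\,p$ obeys the bound (S2).

## III. OBTAINING THE LARGE-MOMENTUM RELATIONS

Our second input is factorization at large momentum. A fast atom acts on the medium through local few-body operators, whose expectation values are bounded at fixed $(\mu,T,v)$. The error terms below are therefore uniform in $\alpha$.

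Let $W=W(k/K)$ be a smooth, nonzero function with $0\le W\le1$, supported on $K\le k\le2K$. Define

$$\nu_K=2\int_k\frac W{k^4}\propto K^{-1},\qquad I_K=\int_k\frac W{2\xi_k}.$$

We need four relations as $K\to\infty$.

**Contact.** Tan's tail $n_{\mathbf k\sigma}\simeq\mathcal C/k^4$ [1,2] gives, for the static kernel $\kappa=W$,

$$\ell_\kappa=\nu_K\,[\mathcal C+o(1)].\tag{S3}$$

**Density.** On the imaginary frequency axis, the operator product expansion [19] gives

$$\sum_\sigma G_\sigma(\mathbf k,z)=\frac2{z-\xi_k}-\frac{4\pi n}{(z-\xi_k)^2\sqrt{k^2/4-z}}+\dots$$

The second term is forward scattering from the other spin state. The omitted terms are smaller than it by a factor $O(1/K)$.

Take $\kappa=WK^2/(i\omega_m+K^2)$, which obeys $|\kappa|\le W$. The displayed terms are singular only at large positive $z$. The frequency sum therefore evaluates them at $z=-K^2$, up to exponentially small corrections:

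$$\ell_\kappa=\ell_K^{(0)}-b\,n+O(K^{-1}),\qquad b=4\pi\int_u\frac{W(u)}{(1+u^2/2)^2\sqrt{1+u^2/4}}>0.\tag{S4}$$

The constant $\ell_K^{(0)}$ is the same in every phase.

**Anomalous amplitude.** The equations of motion are

$$i\partial_t\psi_\uparrow=\xi\psi_\uparrow-\psi_\downarrow^\dagger\phi,\qquad i\partial_t\psi_\downarrow=\xi\psi_\downarrow+\psi^\dagger_\uparrow\phi.$$

Stationarity of $\langle c_{-\mathbf k\downarrow}c_{\mathbf k\uparrow}\rangle$ then gives exactly

$$2\xi_k\langle c_{-\mathbf k\downarrow}c_{\mathbf k\uparrow}\rangle=\Delta-\int d^3r\left[e^{i\mathbf k\cdot\mathbf r}X_\downarrow(\mathbf r)+e^{-i\mathbf k\cdot\mathbf r}X_\uparrow(\mathbf r)\right],$$

where $X_\sigma(\mathbf r)=\langle\psi_\sigma^\dagger(0)\psi_\sigma(\mathbf r)\phi(0)\rangle$.

The function $X_\sigma$ involves a close pair and a third atom at distance $r$. It is bounded, because the Pauli principle makes the three-body amplitude vanish as $r^{0.77}$ at short distance [1,20]. The Fourier transform of $W/2\xi_k$ has $L^1$ norm $O(K^{-2})$. Hence, for $U=W$,

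$$F_W=\Delta\,I_K+O(K^{-2}).\tag{S5}$$

**Pair momenta.** At large $k$ the spectral function has a branch of weight $\mathcal C/k^4$ near $\omega=-\xi_k$ [21]. Its shape follows from the convolution argument familiar in nuclear physics [22].

Define the pair momentum distribution $\mathcal N$ by $\langle\phi^\dagger(\mathbf r)\phi(0)\rangle=\int e^{-i\mathbf Q\cdot\mathbf r}\,\mathcal N(d\mathbf Q)$. It is a positive measure of total weight $\mathcal C$. By ergodicity, its weight at the point $\mathbf Q=0$ is $|\Delta|^2$.

By the equation of motion, the occupied part of the spectral function satisfies

$$(\omega-\xi_k)^2A_\uparrow^<(\mathbf k,\omega)=\int\frac{dt}{2\pi}e^{i\omega t}\langle R_{\mathbf k}^\dagger(0)R_{\mathbf k}(t)\rangle,\qquad R_{\mathbf k}=\frac1{\sqrt V}\sum_{\mathbf Q}c^\dagger_{\mathbf Q-\mathbf k\downarrow}\phi_{\mathbf Q}.$$

We smear this over a frequency window of width $\eta k$ around $-\xi_k$, with $\eta$ fixed. This probes times $t\sim1/\eta k$. Three effects then vanish as $k\to\infty$:

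- The evolution of $\phi$ is negligible, since $t\to0$.
- The fast atom collides with probability $O(n/\eta k^2)$, since its cross section is at most $16\pi/k^2$.
- Pauli blocking of the fast atom is negligible, since its state is nearly empty.

The correlator therefore factorizes, and its transform becomes $\int\mathcal N(d\mathbf Q)\,\delta(\omega+\xi_{\mathbf Q-\mathbf k})$. In the window, $(\omega-\xi_k)^2/k^4\to1$ and $(\omega+\xi_k)/k\to\hat{\mathbf k}\cdot\mathbf Q$. Also $A=A^<$ there, up to exponentially small thermal terms.

Choose the test function

$$\chi_{K,\eta}(k,\omega)=\frac{W}{\nu_K}\max\Big(0,\,1-\frac{|\omega+\xi_k|}{\eta k}\Big).$$

Averaging over directions of $\mathbf k$ gives

$$\lim_{K\to\infty}\sum_\sigma\int_k\int d\omega\,A_\sigma\,\chi_{K,\eta}=D_\eta\equiv\int\mathcal N(d\mathbf Q)\,h_\eta(Q),\tag{S6}$$

where $h_\eta=1-Q/2\eta$ for $Q\le\eta$ and $h_\eta=\eta/2Q$ otherwise. As $\eta\downarrow0$, $h_\eta$ decreases to the indicator of $Q=0$. Thus $D_\eta$ decreases to $|\Delta|^2$ in each phase.

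As a check, in BCS theory the branch is a pole of weight $|\Delta|^2/k^4$ and $\langle c_{-\mathbf k\downarrow}c_{\mathbf k\uparrow}\rangle=\Delta/2\xi_k+O(k^{-6})$. These agree with Eqs. (S6) and (S5).

## IV. UNIQUENESS OF THE PAIR AMPLITUDE

We first show that the left side of Eq. (S6) can be realized by a kernel. The spectral representation gives

$$\ell_\kappa=\sum_\sigma\int_k\int d\omega\,A_\sigma\,\chi_\kappa,\qquad \chi_\kappa(k,\omega)=T\sum_m\frac{\kappa(k,i\omega_m)}{i\omega_m-\omega}.$$

At fixed $k$, finite sums of this form are uniformly dense among real continuous functions of $\omega$ that vanish at infinity. This is the dual form of the Baym–Mermin uniqueness argument [23].

Indeed, if they were not dense, a nonzero finite real measure would annihilate them all. Its Cauchy transform would vanish at every $i\omega_m$. That transform is bounded for $\mathrm{Im}\,z\ge\pi T/2$, and $\sum_{m\ge0}1/\omega_m$ diverges. The Blaschke condition then forces the transform, and hence the measure, to vanish.

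A partition of unity in $k$ makes the approximation uniform on the shell. Since $A_\sigma\ge0$ and $\int A_\sigma\,d\omega=1$, the resulting error in $\ell_\kappa$ is uniform in $\alpha$. The kernels may be large and of either sign, which case (a) of Lemma 1 allows.

Now set $U=g$ and $w=1$. Then

$$p(j,1)=\max_\alpha\left[2j|\Delta_\alpha|-\ell_\kappa^\alpha\right]$$

is analytic for $\mathrm{Re}\,j>0$. Let $\Delta_*=\sup_\alpha|\Delta_\alpha|$. It is finite because $|\Delta_\alpha|^2\le\mathcal C_\alpha$, and $\mathcal C_\alpha/4\pi$ is at most the right derivative of $P$ with respect to $v$.

Take three limits in order:

1. $\chi_\kappa\to\chi_{K,\eta}$ at fixed $K$ and $\eta$. The values $\ell^\alpha_\kappa$ converge uniformly in $\alpha$.
2. $K\to\infty$. By Eq. (S6), the function becomes $\sup_\alpha[2j|\Delta_\alpha|-D_\eta^\alpha]$.
3. $\eta\downarrow0$. Each bracket increases monotonically, so this limit commutes with the supremum and gives Eq. (4).

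Along each limit, Eq. (S2) bounds the real part by $2\Delta_*\mathrm{Re}\,j$ plus a constant. Lemma 2 therefore shows that

$$q(j)=j^2-\inf_\alpha\,(j-|\Delta_\alpha|)^2$$

is analytic on $j>0$.

For $j>\Delta_*$ the infimum equals $(j-\Delta_*)^2$. By analyticity this equality holds for all $j>0$. Letting $j\to|\Delta_\alpha|$ gives

$$|\Delta_\alpha|=\Delta_*\quad\text{for every }\alpha.\tag{S7}$$

## V. UNIQUENESS OF THE CONTACT, DENSITY AND ENTROPY

Set $U=W$ and $j=1$. Equations (S5) and (S7) give $|F_W^\alpha|=\Delta_*I_K+O(K^{-2})$ in every phase.

For the contact, take $\kappa=W$ and define

$$r_K(w)=\frac{p(1,w)-2\Delta_*I_K}{\nu_K}.$$

This function is analytic in the strip $|\mathrm{Im}\,w|<1$, which does not depend on $K$. Since $K^{-2}/\nu_K\to0$, Eqs. (S2) and (S3) bound its real part locally uniformly. For real $w$, Eq. (3) gives

$$r_K(w)\to\sup_\alpha(-w\,\mathcal C_\alpha).$$

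By Lemma 2 this limit is analytic at $w=0$. Its slopes on the two sides are $-\inf_\alpha\mathcal C_\alpha$ and $-\sup_\alpha\mathcal C_\alpha$. They must agree, so all phases have the same contact.

For the density, take the kernel of Eq. (S4). The function

$$p(1,w)-2\Delta_*I_K+w\,\ell_K^{(0)}$$

is analytic in the same strip and obeys the same kind of bound. On the real axis it converges to $b\sup_\alpha(w\,n_\alpha)$. The same argument shows that all phases have the same density.

For the entropy, dimensional analysis gives $P(\lambda^2\mu,\lambda^2T,\lambda v)=\lambda^5P(\mu,T,v)$. Every phase therefore satisfies

$$2\mu n+2Ts+\frac{v\,\mathcal C}{4\pi}=5P,$$

which fixes $s$ for $T>0$.

The convex function $P$ thus has a single tangent plane at every point with $T>0$, so it is continuously differentiable. At $T>0$ the compressibility is positive, and $\mu$ is then a continuous function of $(n,T,v)$. It follows that

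$$\frac C{Nk_F}=\frac{4\pi}{nk_F}\frac{\partial P}{\partial v},\qquad k_F=(3\pi^2n)^{1/3},$$

is continuous in $T/T_F$ and $1/k_Fa$.

## References

[1] S. Tan, Ann. Phys. **323**, 2952, 2971 and 2987 (2008).

[2] E. Braaten and L. Platter, Phys. Rev. Lett. **100**, 205301 (2008).

[3] Y. Sagi, T. E. Drake, R. Paudel, and D. S. Jin, Phys. Rev. Lett. **109**, 220402 (2012).

[4] C. Carcy *et al.*, Phys. Rev. Lett. **122**, 203401 (2019).

[5] B. Mukherjee *et al.*, Phys. Rev. Lett. **122**, 203402 (2019).

[6] S. Jensen, C. N. Gilbreth, and Y. Alhassid, Phys. Rev. Lett. **125**, 043402 (2020).

[7] R. Rossi *et al.*, Phys. Rev. Lett. **121**, 130406 (2018).

[8] R. Haussmann, W. Rantner, S. Cerrito, and W. Zwerger, Phys. Rev. A **75**, 023610 (2007).

[9] H. Hu, X.-J. Liu, and P. D. Drummond, New J. Phys. **13**, 035007 (2011); Q. Chen *et al.*, arXiv:2208.01774.

[10] Y.-Y. Chen, Y.-Z. Jiang, X.-W. Guan, and Q. Zhou, Nat. Commun. **5**, 5140 (2014).

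[11] C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, arXiv:2609.23942.

[12] Y. Goto, arXiv:2612.22150.

[13] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952); T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970).

[14] R. B. Griffiths, J. Math. Phys. **5**, 1215 (1964); R. T. Rockafellar, *Convex Analysis* (Princeton, 1970), Sec. 25.

[15] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[16] Y. Shin, C. H. Schunck, A. Schirotzek, and W. Ketterle, Nature **451**, 689 (2008).

[17] R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton, 1979).

[18] C. Borgs and R. Kotecký, J. Stat. Phys. **61**, 79 (1990).

[19] Y. Nishida, Phys. Rev. A **85**, 053643 (2012).

[20] F. Werner and X. Leyronas, arXiv:2211.09765.

[21] W. Schneider and M. Randeria, Phys. Rev. A **81**, 021601(R) (2010).

[22] C. Ciofi degli Atti and S. Simula, Phys. Rev. C **53**, 1689 (1996).

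[23] G. Baym and N. D. Mermin, J. Math. Phys. **2**, 232 (1961).
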